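\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{spt}

\title[Tangent Cones without Flatness or Continuity]{Tangent Cones and Regularity\\ without Flatness or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a locally closed subset of $\R^n$ is locally a graph over $\R^k$ if each of its tangent cones is a graph over $\R^k$ and has multiplicity less than $3/2$. The cones need not be flat or vary continuously. For $3\leq k\leq n-2$ each cone is required to be Lipschitz, and we show that this cannot be avoided. As a consequence, the $\C^1$ submanifolds of $\R^n$, in any codimension, are exactly the locally closed sets whose tangent cones vary continuously and have multiplicity less than $3/2$. These results extend a theorem of Ghomi and Howard on hypersurfaces, and one of Kurdyka, Le Gal, and Nguyen on definable sets. We also obtain a version in which the bound $3/2$ is imposed only almost everywhere.
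\end{abstract}

\maketitle

\section{Introduction}

The \emph{tangent cone} $T_pX$ of a set $X\subset\R^n$ at $p\in X$ is the set of all limits of vectors $\lambda_i(p_i-p)$, where $\lambda_i>0$ and $p_i\in X$ converge to $p$. It records the directions along which $X$ approaches $p$, but not the number of sheets which do so. That number is measured by the \emph{multiplicity} of $T_pX$, the ratio of the lower density of $X$ at $p$ to the density of the cone (Section \ref{subsec:mult}). Ghomi and Howard \cite[Thm.~1.1]{gh} proved that a locally closed set whose tangent cones are continuously varying hyperplanes is a union of $\C^1$ hypersurfaces, and is itself a hypersurface if all multiplicities are bounded by a constant $m<3/2$. Kurdyka, Le Gal, and Nguyen \cite{kln} asked what happens in higher codimension. They showed that the first assertion fails there. They also established the second one, for continuously varying $k$-planes of multiplicity less than $3/2$, when $X$ is definable in an o-minimal structure.

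Here we show that the threshold $3/2$ depends neither on codimension or definability, nor on flatness or continuity of the cones. It is enough that the cones project bijectively onto a common plane. Write $\R^n=\R^k\times\R^{n-k}$, where $1\leq k\leq n$. An \emph{entire graph} over $\R^k$ is the graph of a map $\R^k\to\R^{n-k}$, and a cone is \emph{flat} if it is a linear subspace.

\begin{thm}\label{thm:1}
Let $X\subset\R^n$ be a locally closed set. Suppose that each $T_pX$ is an entire graph over $\R^k$ and has multiplicity less than $3/2$. If $3\leq k\leq n-2$, suppose also that each of these graphs is Lipschitz. Then $X$ is locally the graph of a continuous map on an open subset of $\R^k$. This map is differentiable wherever $T_pX$ is flat.
\end{thm}

No uniformity in $p$ is assumed, either for the multiplicities or for the slopes and Lipschitz constants of the cones. The constant $3/2$ is optimal, and the common plane $\R^k$ is needed even when all cones are flat (Example \ref{ex:basic}). Furthermore, the Lipschitz condition appears in exactly those dimensions where it is necessary: for every $3\leq k\leq n-2$ the theorem is false without it (Example \ref{ex:wild}).

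Next we turn to $\C^1$ regularity. We say that $T_pX$ \emph{varies continuously} if its intersection with the closed unit ball does so in the Hausdorff distance. This alone forces the cones of a locally closed set to be flat (Lemma \ref{lem:flat}). So Theorem \ref{thm:1} gives the following characterization, in which different components of a submanifold may have different dimensions.

\begin{thm}\label{thm:2}
A set $X\subset\R^n$ is an embedded $\C^1$ submanifold if and only if it is locally closed, and its tangent cones vary continuously and have multiplicity less than $3/2$.
\end{thm}

This contains both of the multiplicity criteria mentioned above. Characterizations of $\C^1$ submanifolds by paratangent cones, together with the history of the subject, may be found in Bigolin and Greco \cite{bg}; for recent metric criteria in the definable setting see Rocha and Sampaio \cite{rs}. As for the first assertion of Ghomi and Howard, it persists without flatness or continuity when $k=1$ or $k=n-1$ (Note \ref{note:union}), while for $2\leq k\leq n-2$ it fails as soon as multiplicity $3/2$ is allowed (Example \ref{ex:union}).

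Our last result permits an exceptional set. The \emph{upper multiplicity} is defined as the multiplicity is, but with the upper density of $X$, and $\Hm^d$ denotes Hausdorff measure.

\begin{thm}\label{thm:3}
Let $X\subset\R^n$ be a locally closed set with continuously varying tangent cones of dimension $k\geq2$. Suppose that the multiplicity is less than $2$ at every point, and the upper multiplicity is less than $3/2$ at $\Hm^{k-1}$-almost every point. Then $X$ is a $\C^1$ submanifold.
\end{thm}

None of the numbers $2$, $3/2$, and $k-1$ can be increased (Example \ref{ex:basic}), and the word ``upper'' cannot be deleted (Example \ref{ex:cantor}).

The proof of Theorem \ref{thm:1} starts from the idea of \cite{gh}: expand a ball in the region over which $X$ has several sheets until it touches the region over which $X$ has only one. Over the point of contact, the part of the tangent cone which lies above a half-space is covered twice. In our setting, however, that part may carry an arbitrarily small share of the area of the cone. The main step, in Section \ref{sec:select}, is to find a better point by a limiting process in which the half-space may turn from one scale to the next. The area of $X$ is then estimated in Section \ref{sec:area} by a degree argument for multivalued maps.

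\section{Preliminaries: Multiplicity, Blow-ups, and Branched Charts}

\subsection{}\label{subsec:mult}
We write $B(x,r)$ and $\ol B(x,r)$ for open and closed balls, $\B$ for the open unit ball of $\R^n$, $\omega_k$ for the volume of the unit ball of $\R^k$, and $\pi\colon\R^n\to\R^k$ for the projection onto the first factor. The lower $k$-density of a set $X$ at $p$, and the multiplicity of a tangent cone of topological dimension $k$, are
$$
\D^k(X,p):=\liminf_{r\to0}\frac{\Hm^k\big(X\cap B(p,r)\big)}{\omega_kr^k},
\qquad
m(T_pX):=\frac{\D^k(X,p)}{\D^k(T_pX,0)},
$$
cf.\ \cite[Sec.~2.2]{gh}. We read $m(T_pX)<c$ as $\D^k(X,p)<c\,\D^k(T_pX,0)$, which makes sense even if the cone has infinite density.

Let $Z\subset\R^k$ and $x\in Z$. A closed set $Y$ is the \emph{blow-up} of $Z$ at $x$ along a sequence $r_i\to0$ if the distance functions of $(Z-x)/r_i$ converge locally uniformly to that of $Y$. Every sequence $r_i\to 0$ has a subsequence along which a blow-up exists. We have $Y\subset T_xZ$, and a compact set which misses $Y$ also misses $(Z-x)/r_i$ for large $i$.

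A unit vector $u$ is a \emph{normal} of $Z$ at $x$ if $B(x+ru,r)\cap Z=\emptyset$ for some $r>0$, that is,
\begin{equation}\label{eq:normal}
\langle z-x,u\rangle\leq |z-x|^2/(2r)\qquad\text{for all }z\in Z.
\end{equation}
We then call $x$ a \emph{contact point}. Every nonempty, proper, relatively closed subset $Z$ of an open ball $\Omega$ has a contact point: choose a point of $\Omega\smallsetminus Z$ which is closer to $Z$ than to $\partial\Omega$, and take a nearest point of $Z$ to it.

\subsection{}\label{subsec:charts}
For the rest of this section $X\subset\R^n$ is a locally closed set, and each $T_pX$ is the graph of a map $h_p\colon\R^k\to\R^{n-k}$.

\begin{lem}\label{lem:expand}
Each $h_p$ is continuous and positively homogeneous. Further, if $p+(v,w)\in X\smallsetminus\{p\}$ tends to $p$, then eventually $v\neq0$, and $w=h_p(v)+o(|v|)$.
\end{lem}
\begin{proof}
Since $T_pX$ is a cone, $h_p$ is positively homogeneous and $h_p(0)=0$. So $\pi$ does not vanish on the compact set of unit vectors of $T_pX$. Hence $h_p$ is locally bounded, and it is continuous since its graph is closed. For any sequence $p+(v_i,w_i)\to p$ in $X\smallsetminus\{p\}$, a subsequence of $(v_i,w_i)/|(v_i,w_i)|$ converges to some $(v,h_p(v))$ with $v\neq0$. Along that subsequence $|w_i-h_p(v_i)|/|v_i|\to0$, which proves the last claim.
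\end{proof}

The next lemma uses the argument of \cite[Lem.~3.3]{gh}; see also \cite{kln}.

\begin{lem}\label{lem:open}
Each $p\in X$ has arbitrarily small open neighborhoods $U$ in $X$ such that $\Omega:=\pi(U)$ is an open ball, and $\pi\colon U\to\Omega$ is proper with finite fibers. In particular $\pi|_X$ is an open map.
\end{lem}
\begin{proof}
Let $p=(a,c)$. By Lemma \ref{lem:expand}, for small $\sigma$ the set $X\cap(\ol B(a,\sigma)\times\ol B(c,\sigma))$ is compact and meets $\pi^{-1}(a)$ only at $p$. So for some $\rho<\sigma$ it misses $\ol B(a,\rho)\times\partial B(c,\sigma)$. Set $\Omega:=B(a,\rho)$ and $U:=X\cap(\Omega\times B(c,\sigma))$. Then $\pi\colon U\to\Omega$ is proper. Its fibers are discrete by Lemma \ref{lem:expand}, and so are finite. Also $\pi(U)$ is closed in $\Omega$. If $\pi(U)\neq\Omega$, then $\pi(U)$ has a contact point $\pi(q)$, where $q\in U$. By \eqref{eq:normal}, $\pi(T_qX)$ then lies in a half-space, whereas $\pi(T_qX)=\R^k$.
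\end{proof}

For such a neighborhood $U$, let $Z\subset\Omega$ be the set of points with exactly one preimage in $U$, and $E:=\Omega\smallsetminus Z$. Since $\pi|_X$ is open, $E$ is open. We call $U$ a \emph{branched chart} if $Z$ and $E$ are both nonempty, and $\pi\colon U\cap\pi^{-1}(E)\to E$ is a covering map. The number of sheets may differ from one component of $E$ to another, and need not be bounded.

\begin{lem}\label{lem:chart}
If $\pi|_X$ is not locally injective, then $X$ contains a branched chart.
\end{lem}
\begin{proof}
Let $S\neq\emptyset$ be the set of points of $X$ which have no neighborhood in $X$ on which $\pi$ is injective. It is closed in $X$, and so is locally compact. Let $S_j$ consist of those $p\in S$ for which there is no $q\in X$ with $\pi(q)=\pi(p)$ and $0<|q-p|<1/j$. These sets cover $S$ by Lemma \ref{lem:expand}, and are closed in $S$ since $\pi|_X$ is open. By Baire's theorem some $S_j$ has an interior point $p$ relative to $S$. Choose a neighborhood $U$ of $p$ as in Lemma \ref{lem:open}, of diameter less than $1/j$, with $S\cap U\subset S_j$. Then $\pi(S\cap U)\subset Z$. So $Z\neq\emptyset$, and over $E$ the map $\pi$ is a proper local homeomorphism, hence a covering. Finally $E\neq\emptyset$ since $p\in S$.
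\end{proof}

In a branched chart let $(x,b(x))$ be the center of mass of the fiber over $x\in\Omega$. For $x\in Z$ we write $h_x:=h_p$, where $p=(x,b(x))$ is the point of $U$ over $x$. By properness, the whole fiber over $x+v$ converges to $p$ as $v\to0$. So Lemma \ref{lem:expand} yields
\begin{equation}\label{eq:fiber}
\max\big\{|w-b(x)-h_x(v)| : (x+v,w)\in U\big\}=o(|v|),\qquad x\in Z.
\end{equation}
Thus $b$ is continuous at points of $Z$, as well as on $E$, and
\begin{equation}\label{eq:semi}
b(x+v)=b(x)+h_x(v)+o(|v|),\qquad x\in Z.
\end{equation}
When $k=n-1$, the greatest and least heights $f^+(x)$, $f^-(x)$ of the fiber over $x$ are also continuous on $\Omega$, for any $U$ as in Lemma \ref{lem:open}. Indeed, properness gives semicontinuity from one side, and openness gives it from the other.

\section{Where the Sheets Come Together: A Selection Principle}\label{sec:select}

In this section $\Omega\subset\R^k$ is an open ball, $Z$ is any nonempty, proper, relatively closed subset of $\Omega$, and $b\colon\Omega\to\R^{n-k}$ is any continuous map which satisfies \eqref{eq:semi} for some continuous, positively homogeneous maps $h_x$. Set
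$$
L_x:=\{v\in\R^k : h_x(v+w)=h_x(v)+h_x(w)\text{ for all }w\in\R^k\}.
$$
This is a linear subspace, and $h_x$ is linear on it.

\begin{prop}\label{prop:select}
There is a point $x\in Z$ with one of the following properties:
\begin{enumerate}
\item[(i)] $L_x=\R^k$, and each blow-up of $Z$ at $x$ lies in some closed half-space whose boundary contains the origin;
\item[(ii)] $\dim L_x=k-1$, and $T_xZ$ lies in a closed half-space bounded by $L_x$;
\item[(iii)] $\dim L_x\leq k-2$, and $T_xZ\subset L_x$.
\end{enumerate}
\end{prop}

The proof needs two lemmas. The first is a category argument of a kind familiar from the study of directional derivatives, cf.\ \cite{zajicek}. Put
$$
b_{y,r}(v):=\big(b(y+rv)-b(y)\big)/r,
$$
and let $\|\cdot\|$ be the supremum norm on the closed unit ball of $\R^k$.

\begin{lem}\label{lem:baire}
Every nonempty locally compact set $A\subset Z$ contains a point $x$ with the following property: if $y_i\neq z_i$ are points of $A$ which converge to $x$, and $(z_i-y_i)/|z_i-y_i|\to v$, then $v\in L_x$. In particular $T_xA\subset L_x$.
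\end{lem}
\begin{proof}
Passing to a relatively open subset, we may assume that $A$ has positive distance from $\partial\Omega$. Given $\epsilon>0$, for large $j$ let $A_j$ be the set of $y\in A$ such that $\|b_{y,r}-b_{y,s}\|\leq\epsilon$ for all $0<r,s\leq1/j$. These sets are closed in $A$, and cover $A$ by \eqref{eq:semi}. So the union of their relative interiors is open and dense in $A$. Choose $x$ which lies in this union for each $\epsilon=1,1/2,1/3,\dots$. If $x$ is interior to $A_j$, then for $y\in A$ near $x$ and $r\leq1/j$,
$$
\|b_{y,r}-h_x\|\leq2\epsilon+\|b_{y,1/j}-b_{x,1/j}\|.
$$
Hence $b_{y,r}\to h_x$ as $y\to x$ in $A$ and $r\to0$. By scaling, the convergence is locally uniform on $\R^k$. Now set $r_i:=|z_i-y_i|$ and $v_i:=(z_i-y_i)/r_i$, and pass to the limit in the identity
$b_{y_i,r_i}(v_i+w)=b_{y_i,r_i}(v_i)+b_{z_i,r_i}(w)$.
\end{proof}

For $x\in Z$ and $r>0$ define
$$
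\beta(x,r):=1-\frac1r\max_{|u|=1}\dist(x+ru,Z)\in[0,1].
$$
If $x$ is a contact point, then $\beta(x,r)=0$ for all small $r$. Further,
\begin{equation}\label{eq:beta}
|\beta(x,r)-\beta(y,r)|\leq|x-y|/r.
\end{equation}

\begin{lem}\label{lem:key}
Suppose that $k\geq2$, and no point of $Z$ satisfies \textup{(ii)} or \textup{(iii)}. Let $O$ be an open set with $\ol O\subset\Omega$, let $R>0$ and $0<\epsilon\leq1/2$, and let $Q$ be the set of contact points $y\in O$ of $Z$ with
$$
\sup_{0<r\leq R}\beta(y,r)<\epsilon.
$$
If $Q\neq\emptyset$, then $h_x$ is linear for some $x\in\ol Q$.
\end{lem}
\begin{proof}
Assume that $L_x\neq\R^k$ for all $x\in\ol Q$. Apply Lemma \ref{lem:baire} to $\ol Q$, and let $\nu$ be a unit vector orthogonal to $L_x$ at the resulting point $x$. After intersecting $O$ with a small neighborhood of $x$, which leaves $Q$ nonempty, we have
\begin{equation}\label{eq:thin}
|\langle z-y,\nu\rangle|\leq\eta|z-y|\quad\text{for all }y,z\in Q,\qquad\text{where }\eta:=\epsilon^2/40.
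\end{equation}
We will produce points of $Q$ by maximizing perturbed linear functions, in the manner of Ekeland's principle \cite{ekeland}, until we reach a point satisfying (ii) or (iii).

\emph{Part I.} Let $y\in Q$ and $\ol B(y,\rho)\subset\Omega$. We claim that there is $\delta>0$ with the following property. Suppose that $w\in Z\cap B(y,\delta)$ maximizes a function
$$
\phi=\langle\,\cdot\,,e\rangle-\psi
$$
on $Z\cap\ol B(y,\rho)$, where $|e|=1$, and $\psi$ is $\epsilon$-Lipschitz on $\R^k$ and $\C^2$ near $w$. Then $w\in Q$, and the direction of $\nabla\phi(w)$ is a normal at $w$.

Take $\delta\leq\rho/3$ with $B(y,\delta)\subset O$. Since $\nabla\phi(w)\neq0$, we have $\phi>\phi(w)$ on a small open ball which has $w$ on its boundary and is centered in the direction of $\nabla\phi(w)$. This gives the normal. Next let $r\leq\rho/3$ and $z\in Z$. If $t:=|z-w|\leq2r$, then $z\in\ol B(y,\rho)$. So $\langle z-w,e\rangle\leq\epsilon t$, and
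$$
|z-(w+re)|^2\geq t^2-2\epsilon rt+r^2\geq(1-\epsilon^2)r^2.
$$
If $t>2r$, then $|z-(w+re)|>r$. Hence $\beta(w,r)\leq\epsilon^2$ for $r\leq\rho/3$. For $r\geq\rho/3$, \eqref{eq:beta} gives $\beta(w,r)\leq\beta(y,r)+3\delta/\rho$. So $w\in Q$ once $\delta$ is small.

\emph{Part II.} We show that some point of $Q$ has a normal which makes an angle of at least $\epsilon/4$ with both $\nu$ and $-\nu$. Suppose not. Then any two normal lines at points of $Q$ make an angle less than $\epsilon/2$. Choose coordinates $z=(z',z_k)$ so that $0\in Q$ and $(0,1)$ is a normal there. For $a\in\R^{k-1}$ and $\sigma\geq0$ set
$$
\phi_{a,\sigma}(z):=z_k-\epsilon\sqrt{|z'-a|^2+\sigma^2}.
$$
By \eqref{eq:normal}, for small $\rho$ the origin is the only maximizer of $\phi_{0,0}$ on $Z\cap\ol B(0,\rho)$. So the maximizers $w$ of $\phi_{a,\sigma}$ on this compact set tend to $0$ as $(a,\sigma)\to0$. By Part I there is $0<\delta'<\rho/2$ such that $w\in Q$ whenever $|a|<\delta'$ and $0<\sigma<\delta'$. If $|w'-a|\geq\sigma$, then $\nabla\phi_{a,\sigma}(w)$ makes an acute angle of at least $\arctan(\epsilon/\sqrt2)>\epsilon/2$ with $(0,1)$, which has been excluded. So $|w'-a|<\sigma$. Letting $\sigma\to0$, we conclude that $\ol Q$ contains the graph $\Gamma$ of the $\epsilon$-Lipschitz function
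$$
f(a):=\max_{Z\cap\ol B(0,\rho)}\phi_{a,0},\qquad|a|<\delta'.
$$
Note that $\Gamma\subset B(0,\rho)$, and $z_k\leq f(z')$ for all $z\in Z\cap B(0,\rho)$ with $|z'|<\delta'$.

By Lemma \ref{lem:baire} there is $x\in\Gamma$ with $T_x\Gamma\subset L_x$. Since $f$ is Lipschitz, $T_x\Gamma$ projects onto $\R^{k-1}$; and since $x\in\ol Q$, $L_x\neq\R^k$. So $L_x$ is the graph of a linear function, and this function is the derivative of $f$ at $x'$. As $Z$ lies below $\Gamma$ near $x$, the cone $T_xZ$ lies below $L_x$. Thus $x$ satisfies (ii), a contradiction.

\emph{Part III.} Translate the point found in Part II to the origin, and let $u$ be its normal. We claim that
\begin{equation}\label{eq:slab}
|\langle v,\nu\rangle|\leq\epsilon|v|/2\qquad\text{for all }v\in T_0Z.
\end{equation}
If not, then after changing the sign of $\nu$ if necessary, the continuous function $s(e):=\max\{\langle v,e\rangle : v\in T_0Z,\ |v|=1\}$ satisfies $s(\nu)>\epsilon/2$, while $s(u)\leq0$. So $s(e)=\epsilon/2$ for some unit vector $e=\alpha u+\gamma\nu$ with $\alpha,\gamma\geq0$. Considering the component of $e$ orthogonal to $u$, we find that $\gamma\leq1/\sin(\epsilon/4)\leq5/\epsilon$. Choose a small $\rho$ such that $\langle z,e\rangle\leq3\epsilon|z|/4$ on $Z\cap\ol B(0,\rho)$. For $\sigma>0$ let $w$ be a maximizer on this set of
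$$
\phi(z):=\langle z,e\rangle-\frac\epsilon4|z|-\frac{3\epsilon}4\Big(\sqrt{|z|^2+\sigma^2}-\sigma\Big).
$$
The maximum is positive, since $s(e)>\epsilon/4$ and the last term is $O(|z|^2)$. On the other hand $\phi(w)\leq\epsilon(3\sigma-|w|)/4$. So $0<|w|<3\sigma$, and Part I shows that $w\in Q$ for small $\sigma$. Then, by \eqref{eq:thin},
$$
\frac\epsilon4<\frac{\langle w,e\rangle}{|w|}\leq\alpha\frac{\langle w,u\rangle}{|w|}+\gamma\eta\leq\alpha\frac{\langle w,u\rangle}{|w|}+\frac\epsilon8.
$$
As $\sigma\to0$ this contradicts \eqref{eq:normal}, and proves \eqref{eq:slab}.

\emph{Part IV.} By \eqref{eq:slab}, for small $\rho$ the origin is the only maximizer on $Z\cap\ol B(0,\rho)$ of either of the functions $\pm\langle\,\cdot\,,\nu\rangle-\epsilon|\cdot|$. So, by Part I, there is $0<\delta'<\rho$ such that for all $z\in Z\cap B(0,\delta')$ and $0<\sigma<\delta'$, the maximizers $w^\pm$ of
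$$
w\longmapsto\pm\langle w,\nu\rangle-\epsilon\sqrt{|w-z|^2+\sigma^2}
$$
on that set belong to $Q$. Comparing the values at $w^\pm$ and at $z$, we obtain $\pm\langle w^\pm-z,\nu\rangle\geq\epsilon(|w^\pm-z|-\sigma)$. Set $t:=|w^+-z|+|w^--z|$. Adding the two inequalities and using \eqref{eq:thin} gives
$$
\epsilon(t-2\sigma)\leq\langle w^+-w^-,\nu\rangle\leq\eta t\leq\epsilon t/2.
$$
So $t\leq4\sigma$, and therefore $z\in\ol Q$. Thus $A:=Z\cap B(0,\delta')$ lies in $\ol Q$. Now Lemma \ref{lem:baire} yields $x\in A$ with $T_xZ=T_xA\subset L_x\neq\R^k$. This point satisfies (ii) or (iii), which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:select}]
If $k=1$, any contact point satisfies (i) or (ii). So let $k\geq2$, and suppose that no point satisfies (ii) or (iii). Set $\epsilon_j:=2^{-j}$. We construct contact points $x_j$, open balls $O_j\ni x_j$, and radii $r_j$ with $\beta(x_j,r)=0$ for $r\leq r_j$, starting from any such triple with $\ol O_1\subset\Omega$.

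Given $x_j$, $O_j$, $r_j$, let $Q$ be the set in Lemma \ref{lem:key} for $(O,R,\epsilon)=(O_j,r_j,\epsilon_j)$. It contains $x_j$. So there is $y\in\ol Q$ such that $\ell_j:=h_y$ is linear. Choose $s_j>0$, less than both $\epsilon_j$ and $\dist(O_1,\partial\Omega)$, with $\|b_{y,s_j}-\ell_j\|<\epsilon_j$. By continuity of $b$, the same inequality holds with $y$ replaced by some $x_{j+1}\in Q$. Choose $r_{j+1}<r_j/2$ with $\beta(x_{j+1},r)=0$ for $r\leq r_{j+1}$. By \eqref{eq:beta} there is a ball $O_{j+1}\ni x_{j+1}$, with closure in $O_j$, such that all $x\in Z\cap\ol O_{j+1}$ satisfy
$$
\|b_{x,s_j}-\ell_j\|<\epsilon_j,\qquad\text{and}\qquad\beta(x,r)<\epsilon_j\quad\text{for }r_{j+1}\leq r\leq r_j.
$$

Let $x$ be a common point of the nested compact sets $Z\cap\ol O_j$. Then $h_x=\lim\ell_j$ is linear, and $\beta(x,r)\to0$ as $r\to0$. So if $Y$ is a blow-up of $Z$ at $x$, then for every $t>0$ there is a unit vector $u_t$ with $Y\cap B(tu_t,t)=\emptyset$. If $u$ is a limit point of $u_t$ as $t\to\infty$, then $\langle\,\cdot\,,u\rangle\leq0$ on $Y$. Thus (i) holds.
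\end{proof}

\section{Sets Whose Tangent Cones Are Graphs:\\ Proof of Theorem \ref{thm:1}}\label{sec:area}

\subsection{}
Let $\pi\colon U\to\Omega$ be a branched chart, with $Z$ and $E$ as in Section \ref{subsec:charts}. This map need not have continuous local sections (Example \ref{ex:union}), but it has the following covering property. It is an instance of the fixed point theory of weighted maps of Darbo \cite{darbo} and Jerrard \cite{jerrard}, for which we give a direct proof.

\begin{lem}\label{lem:degree}
Let $D\subset\Omega$ be a closed solid ellipsoid, and $W$ be either $U\cap\pi^{-1}(D)$ or the graph of a continuous map on $D$. If $\phi\colon W\to\R^k$ is continuous and $|\phi-\pi|\leq\delta$, then $\phi(W)$ contains every $y\in D$ with $\dist(y,\partial D)>\delta$.
\end{lem}
\begin{proof}
If $W=\graph(f)$, apply Brouwer's theorem to the map $x\mapsto y+x-\phi(x,f(x))$ of $D$ into itself. So let $W=U\cap\pi^{-1}(D)$, translate $y$ to $0$, and suppose that $0\notin\phi(W)$. Let $\chi\colon D\to[0,1]$ be continuous, equal to $1$ on $\ol B(0,\delta)$, and equal to $0$ on $\partial D$. Set $\psi:=(\chi\circ\pi)(\phi-\pi)$. Then $\pi+\psi$ has no zero on the compact set $W$.

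Let $\ol\psi(x)$ be the average of $\psi$ over the fiber of $x$. Like $b$, the map $\ol\psi$ is continuous, and it vanishes on $\partial D$. Further, $\psi-\ol\psi\circ\pi$ vanishes outside the open subset $M:=W\cap\pi^{-1}(E\cap\inte D)$ of $W$, which inherits a smooth structure from the covering map $\pi$. So we may approximate $\ol\psi$ uniformly by a smooth map $\psi_0$ with compact support in $\inte D$, and $\psi-\ol\psi\circ\pi$ by a smooth map $\psi_1$ with compact support in $M$. Put $g(x):=x+\psi_0(x)$. If the approximations are close enough, then $\Phi:=g\circ\pi+\psi_1$ has no zero on $W$.

Let $\xi$ be a smooth closed $(k-1)$-form on $\R^k\smallsetminus\{0\}$ with $\int_{\partial D}\xi=1$. Define a form $\alpha$ on $D$ by
$$
\alpha:=g^*\xi\ \text{ on }D\smallsetminus\pi(\spt\psi_1),\qquad
\alpha:=\frac1N\sum_{j=1}^N(\Phi\circ s_j)^*\xi\ \text{ on }E\cap\inte D,
$$
where $s_1,\dots,s_N$ are the local sections of the covering. These two relatively open sets cover $D$, and the definitions agree on their intersection. So $\alpha$ is smooth and closed, and $\alpha=\xi$ near $\partial D$. This contradicts Stokes' theorem.
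\end{proof}

\subsection{}\label{subsec:lsc}
Fix $x\in Z$, let $p$ be the point of $U$ over $x$, and set $h:=h_x$, $T:=T_pX$. Suppose that $Z$ has a blow-up $Y$ at $x$ along $r_i\to0$, and put
$$
U_i:=(U-p)/r_i,\qquad E_i:=(E-x)/r_i,\qquad\Lambda:=\liminf_{i\to\infty}\Hm^k(U_i\cap\B).
$$
By \eqref{eq:fiber}, the fibers of $U_i$ converge to those of $T$, uniformly over compact subsets of $\R^k$. Also, each compact subset of $\R^k\smallsetminus Y$ eventually lies in $E_i$.

\begin{lem}\label{lem:lip}
If $h$ is Lipschitz, then
$\Lambda\geq\Hm^k(T\cap\B)+\Hm^k\big((T\cap\B)\smallsetminus\pi^{-1}(Y)\big)$.
\end{lem}
\begin{proof}
We may assume that $\Lambda<\infty$. After passing to a subsequence, the restrictions of $\Hm^k$ to $U_i\cap\B$ converge weakly in $\B$ to a Radon measure $\mu$ with $\mu(\B)\leq\Lambda$. Recall that if the upper $k$-density of $\mu$ is at least $t$ on a Borel set $A$, then $\mu(A)\geq t\,\Hm^k(A)$ \cite[Thm.~2.56]{afp}. So, by Rademacher's theorem, it suffices to consider a point $q=(v,h(v))\in\B$ such that $h$ is differentiable at $v$, and show that the upper density of $\mu$ at $q$ is at least $1$, and at least $2$ if $v\notin Y$.

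Let $P$ be the affine tangent plane of $T$ at $q$, let $\Pi$ be the orthogonal projection onto $P$, and set $D_s:=\pi(P\cap\ol B(q,s))$. Fix a small $\epsilon>0$. If $s$ is small, and then $i$ is large, every point of $W_i:=U_i\cap\pi^{-1}(D_s)$ lies within $\epsilon s$ of the point of $P$ with the same image under $\pi$. Hence
$$
W_i\subset\ol B\big(q,(1+\epsilon)s\big),\qquad\text{and}\qquad|\pi\circ\Pi-\pi|\leq\epsilon s\ \text{ on }W_i.
$$
By Lemma \ref{lem:degree}, $\pi(\Pi(W_i))\supset D_{(1-c\epsilon)s}$, where $c$ depends only on $P$. Since $\pi$ is injective on $P$, and $\Pi$ is $1$-Lipschitz, it follows that $\Hm^k(W_i)\geq\omega_k(1-c\epsilon)^ks^k$. If $v\notin Y$, then $D_s\subset E_i$ for small $s$ and large $i$. Then $W_i$ contains two disjoint continuous graphs over $D_s$, and the same estimate holds for each of them. Finally $\mu(\ol B(q,(1+\epsilon)s))\geq\limsup\Hm^k(W_i)$. Letting $s\to0$, and then $\epsilon\to0$, gives the density bounds.
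\end{proof}

The dimension restriction in Theorem \ref{thm:1} enters only through the next lemma.

\begin{lem}\label{lem:double}
Suppose that $Y\subset L_x$ and $\dim L_x\leq k-2$. If $h$ is Lipschitz, or $k=n-1$, or $k=2$, then $\Lambda\geq2\,\Hm^k(T\cap\B)$.
\end{lem}
\begin{proof}
The set $T\cap\pi^{-1}(L_x)$ is a linear space of dimension less than $k$, and so is $\Hm^k$-null. Thus the Lipschitz case follows from Lemma \ref{lem:lip}.

Suppose that $k=n-1$. Let $G$ be the region below the graph of $h$, and $G_i^\pm$ be the regions below the top and bottom sheets of $U_i$. These sheets are continuous graphs which converge locally uniformly to $T$. Let $O:=\B\smallsetminus\pi^{-1}(L_x)$, and $O'$ be an open set with compact closure in $O$. For large $i$ the two sheets are disjoint in $O'$. The perimeter of a set is at most the $\Hm^k$ measure of its boundary, and is lower semicontinuous under convergence in measure \cite[Ch.~3]{afp}. So
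$$
\Lambda\geq\liminf\big(\Per(G_i^+,O')+\Per(G_i^-,O')\big)\geq2\Per(G,O'),
$$
and hence $\Lambda\geq2\Per(G,O)$. We may assume that this is finite. Then, by homogeneity, $h$ has locally bounded variation on $\R^k\smallsetminus L_x$. For a continuous function of locally bounded variation, the perimeter measure of the region below the graph is the restriction of $\Hm^k$ to the graph \cite[4.5.9(5)]{federer}. So $\Per(G,O)=\Hm^k(T\cap O)=\Hm^k(T\cap\B)$.

Suppose that $k=2$, so $Y=\{0\}$. Let $\gamma(\theta)$, $0\leq\theta\leq2\pi$, be the unit vector of $T$ whose projection has polar angle $\theta$. Then $2\,\Hm^2(T\cap\B)$ is at most the length of $\gamma$, which may be infinite. Let $[\theta_1,\theta_2]\subset(0,2\pi)$, set $a:=\gamma(\theta_1)$ and $\alpha:=\angle(a,\gamma(\theta_2))$, and fix a small $\delta>0$. For large $i$ the map $(t,\theta)\mapsto\pi(t\gamma(\theta))$ embeds the rectangle $[\delta,1]\times[\theta_1,\theta_2]$ in $E_i$. So it has two lifts to $U_i$ with disjoint images, and both converge uniformly to $t\gamma(\theta)$. By the Poincar\'e--Miranda theorem, for large $i$ the pair $(|z|,\angle(z,a))$ takes every value in $[2\delta,1-\delta]\times[\delta,\alpha-\delta]$ as $z$ ranges over the image of either lift. But this pair gives the polar coordinates of the image of $z$ under the $1$-Lipschitz map
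$$
z\longmapsto\big(\langle z,a\rangle,\ |z-\langle z,a\rangle a|\big)\in\R^2.
$$
Since $\delta$ is arbitrary, the part of $U_i\cap\B$ over the sector $\theta_1\leq\theta\leq\theta_2$ has measure at least $2(\alpha/2)-o(1)$. Summing over finitely many disjoint intervals $[\theta_1,\theta_2]$, and taking the supremum, shows that $\Lambda$ is at least the length of $\gamma$.
\end{proof}

\subsection{}
It remains to combine these estimates with the selection principle.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose that $\pi|_X$ is not locally injective. By Lemma \ref{lem:chart} there is a branched chart. Apply Proposition \ref{prop:select} to its set $Z$ and center of mass $b$, and let $p$ be the point over the resulting $x\in Z$. Choose radii $r_i\to0$ which realize the lower density of $X$ at $p$, and along which $Z$ has a blow-up $Y$. In the notation of Section \ref{subsec:lsc}, the hypothesis on multiplicity reads
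\begin{equation}\label{eq:hyp}
\Lambda<\tfrac32\,\Hm^k(T\cap\B).
\end{equation}
In case (iii) we have $k\geq2$, and Lemma \ref{lem:double} contradicts \eqref{eq:hyp}. In cases (i) and (ii), $Y$ lies in a closed half-space bounded by a linear hyperplane $H\subset L_x$. Then $h$ is linear on each side of $H$. So $h$ is Lipschitz, and $T\cap\B$ consists of two $k$-dimensional half-balls, one of which meets $\pi^{-1}(Y)$ in a null set. Now Lemma \ref{lem:lip} contradicts \eqref{eq:hyp}.

So $\pi|_X$ is locally injective. Since it is also open, $X$ is locally the graph of a continuous map on an open set. By Lemma \ref{lem:expand} this map has derivative $h_p$ at $\pi(p)$ whenever $h_p$ is linear.
\end{proof}

\section{Sets with Continuous Tangent Cones:\\ Proofs of Theorems \ref{thm:2} and \ref{thm:3}}

\subsection{}
It is known that a tangent cone of a locally closed set is convex at any point where $p\mapsto T_pX$ is lower semicontinuous. This follows from results of Clarke and Cornet; see \cite[Thm.~6.26]{rw} or \cite{bg}. Continuity gives more:

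\begin{lem}\label{lem:flat}
If $X\subset\R^n$ is locally closed, and $q\mapsto T_qX$ is continuous at $p$, then $T:=T_pX$ is flat.
\end{lem}
\begin{proof}
First we show that $T=-T$. Let $v\in T$ be a unit vector, and $C$ be a narrow closed circular cone about $v$. For all $q\in X$ near $p$, the cone $T_qX$ meets the interior of $C$; so there are points $q'\in X$ arbitrarily close to $q$ with $q'-q\in C\smallsetminus\{0\}$. Thus for any small $\delta>0$ we may choose $p_0=p,p_1,p_2,\dots$ in $X$ with $p_{j+1}-p_j\in C\smallsetminus\{0\}$ and $\sum|p_{j+1}-p_j|<\delta$. Their limit $q$ belongs to $X$, and $q-p_j\in C\smallsetminus\{0\}$ for all $j$. So $T_qX$ contains a unit vector of $-C$. Letting $\delta$ and the angle of $C$ tend to $0$, we obtain $-v\in T$.

Now let $v$ lie in the span of $T$. For small $t>0$ let $q_t$ be a nearest point of $X$ to $p+tv$. Then $|q_t-p|\leq2t|v|$, so $w_t:=(q_t-p)/t$ converges to some $w\in T$ along a sequence $t\to0$. We have $\langle v-w_t,\cdot\,\rangle\leq0$ on $T_{q_t}X$, and so by continuity $\langle v-w,\cdot\,\rangle\leq0$ on $T$. Since $T=-T$, the vector $v-w$ is orthogonal to the span of $T$, in which it lies. Hence $v=w\in T$.
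\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
A $\C^1$ submanifold has the stated properties, with multiplicity $1$. Conversely, suppose that $X$ has them, and let $p\in X$. All tangent cones are flat by Lemma \ref{lem:flat}. If $T_pX=\{0\}$, then $p$ is isolated. Otherwise we may assume that $T_pX=\R^k$. Then for $q\in X$ near $p$, the cone $T_qX$ is the graph of a linear map $h_q$ which depends continuously on $q$. By Theorem \ref{thm:1}, a neighborhood of $p$ in $X$ is the graph of a continuous map whose derivative at $\pi(q)$ is $h_q$. So this map is $\C^1$.
\end{proof}

\begin{note}\label{note:union}
Let $X$ be locally closed, with all tangent cones entire graphs over $\R^k$, where $k=1$ or $k=n-1$. Then, with no assumption on multiplicity, each $p\in X$ lies on a continuous graph in $X$ over an open subset of $\R^k$. To see this take $U$ as in the proof of Lemma \ref{lem:open}, so that $p$ is alone in its fiber. If $k=n-1$, use the top sheet $f^+$, as in \cite{gh}. If $k=1$, use Whyburn's theorem \cite[Ch.~X]{whyburn}: under a continuous open surjection of compact metric spaces with totally disconnected fibers, every arc lifts from any point over its initial point. When the cones vary continuously, these graphs are $\C^1$ by Lemmas \ref{lem:expand} and \ref{lem:flat}.
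\end{note}

\subsection{}
For Theorem \ref{thm:3} we replace the touching ball by a family of parallel segments, and average over the points where they first meet $Z$. Here $|A|$ denotes the Lebesgue measure of a set $A$ in the appropriate dimension.

\begin{proof}[Proof of Theorem \ref{thm:3}]
As above, we may assume that all tangent cones are graphs of linear maps on $\R^k$, and it suffices to show that there is no branched chart $U$. Suppose that there is one.

By Lemma \ref{lem:expand}, $U$ is the union over $j$ of the sets of $q\in U$ such that $|q'-q|\leq j|\pi(q'-q)|$ for all $q'\in U\cap B(q,1/j)$. So $U$ is a countable union of Lipschitz graphs over Borel subsets of $\R^k$, and their tangent planes agree with $T_qX$ almost everywhere. The area formula then gives
$$
\int_AJ\,d\Hm^k=\int_{\R^k}\#\big(A\cap\pi^{-1}(y)\big)\,dy
$$
for Borel sets $A\subset U$, where $J(q)>0$ is the Jacobian of $\pi$ on $T_qX$, a continuous function of $q$. For an ellipsoid $D$ centered at the origin put
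$$
\vartheta(x,D,r):=|E\cap(x+rD)|\,/\,|rD|.
$$
Let $p$ lie over $x\in Z$, and set $D_x:=\pi(T_pX\cap\B)$, so that $|D_x|=J(p)\,\omega_k$. By \eqref{eq:fiber}, the part of $U$ over $x+rD_x$ lies in $B(p,r+o(r))$. Applying the area formula to this part, we find that the multiplicity and upper multiplicity at $p$ are at least
\begin{equation}\label{eq:theta}
1+\liminf_{r\to0}\vartheta(x,D_x,r)\qquad\text{and}\qquad1+\limsup_{r\to0}\vartheta(x,D_x,r),
\end{equation}
respectively. Since the multiplicity is less than $2$, it follows that $|Z|>0$.

Choose coordinates $(a,t)\in\R^{k-1}\times\R$ so that $0\in E$, and $(0,t_0)$ is a density point of $Z$ in $\Omega$ with $t_0>0$. For small $\delta$ the cylinder $\ol B(0,\delta)\times[0,t_0+\delta]$ lies in $\Omega$, and its part with $t\leq\delta$ lies in $E$. Let $A$ be the set of $a\in\ol B(0,\delta)$ such that $\{a\}\times[0,t_0+\delta]$ meets $Z$. Then $A$ is compact and $|A|>0$. For $a\in A$ let $x(a)=(a,\tau(a))$ be the lowest point of $Z$ on that segment. The function $\tau$ is lower semicontinuous, and $\tau>\delta$.

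The exceptional set in the theorem projects to a null set in $\R^{k-1}$. So, by \eqref{eq:theta}, $\limsup_{r\to0}\vartheta(x(a),D_{x(a)},r)<1/2$ for almost every $a\in A$. This inequality survives when $D_{x(a)}$ is replaced by a slightly smaller ellipsoid from a countable dense family. Hence there are a Borel set $A'\subset A$ with $|A'|>0$, a single centered ellipsoid $D\subset B(0,1)$, and constants $c<1/2$ and $0<r_0<\delta$, such that
\begin{equation}\label{eq:c}
\vartheta(x(a),D,r)\leq c\qquad\text{for all }a\in A'\text{ and }r<r_0.
\end{equation}
Let $I_r(v):=\{t : (v,t)\in rD\}$, and for $a,a'\in A'$ set
$$
F_r(a,a'):=\big|\{t\in I_r(a'-a) : t<\tau(a')-\tau(a)\}\big|.
$$
For each $t$ counted here, the point $(a',\tau(a)+t)$ belongs to $E\cap(x(a)+rD)$. So \eqref{eq:c} gives $\int_{A'}F_r(a,a')\,da'\leq c|rD|$. On the other hand $I_r(-v)=-I_r(v)$, and so $F_r(a,a')+F_r(a',a)=|I_r(a'-a)|$. Therefore
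$$
c\,|A'|\geq\frac12\int_{A'}\int_{A'}\frac{|I_r(a'-a)|}{|rD|}\,da'\,da.
$$
The kernels $|I_r(\cdot)|/|rD|$ form an approximate identity, so the right side tends to $|A'|/2$ as $r\to0$. This contradicts $c<1/2$.
\end{proof}

\section{Examples: Sharpness of the Hypotheses}

The examples below justify the claims of optimality made in the introduction.

\begin{example}\label{ex:basic}
The union of the $x$-axis and the half-parabola $y=x^2$, $x\geq0$, has continuously varying tangent lines, with multiplicity $3/2$ at the origin and $1$ elsewhere; cf.\ \cite{gh,kln}. Its product with $\R^{k-1}$ shows that $3/2$ is optimal in all three theorems, and that $k-1$ is optimal in Theorem \ref{thm:3}. Two tangent $k$-spheres in $\R^{k+1}$ do the same for the constant $2$.

The union of the $x$-axis with the circles of radius $8^{-j}$ centered at $(2^{-j},4^{-j})$, $j\geq1$, is closed, and each of its tangent cones is a line of multiplicity $1$. It is not a manifold, so the common plane in Theorem \ref{thm:1} is needed. Finally, a closed ray and a pair of crossing lines show that neither lower nor upper semicontinuity of the cones is enough in Theorem \ref{thm:2}.
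\end{example}

\begin{example}\label{ex:wild}
For $3\leq k\leq n-2$, Theorem \ref{thm:1} fails without the Lipschitz condition, even if all cones have finite density. We adapt a construction which goes back to Cesari, of maps with small energy that send a Cantor set onto a square; see \cite{mm}. First let $k=3$ and $n=5$. Fix a large integer $M$. The constants $c,C>0$ below do not depend on $M$.

For a dyadic subsquare $S$ of $S_0:=[-1/2,1/2]^2$ of generation $j\geq1$, let $S'$ be its parent, and let $a_S$ denote the center of $S$. For $1\leq l\leq M$ choose closed disks $\Delta_S^l$ in the unit sphere $\mathbf S^2$ so that all the disks of generation $j$ are disjoint, their radii sum to at most $2^{-j}$, and, for $j\geq2$, $\Delta_S^l$ lies in the concentric disk $\frac12\Delta^l_{S'}$. Let $\chi_S^l\colon\mathbf S^2\to[0,1]$ be smooth, supported in $\Delta_S^l$, and equal to $1$ on $\frac12\Delta_S^l$, with $\int|d\chi_S^l|$ at most $C$ times the radius. Define
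$$
g_j:=\sum(a_S-a_{S'})\,\chi_S^l\colon\mathbf S^2\to\R^2,
$$
where the sum is over all $l$ and all $S$ of generations $1$ to $j$. Then $|g_j|\leq1$ and $\int|dg_j|\leq C$. At each point at most one $d\chi_S^l$ is nonzero, so $dg_j$ has rank at most one. The maps $g_j$ converge uniformly to a map $g$, with $|g-a_{S'}|\leq2^{1-j}$ on each disk $\Delta_S^l$ of generation $j$. So for each $l$, the Cantor set $K^l$ determined by the disks $\Delta_S^l$ is mapped by $g$ onto $S_0$. Off these Cantor sets, $g$ agrees locally with $g_j$ for large $j$.

Let $h_j,h\colon\R^3\to\R^2$ be the positively homogeneous extensions of $g_j$ and $g$. The matrix $dh_j$ is the sum of a matrix of norm at most $1$ and a matrix of rank at most one and norm $|dg_j|$. So the area element of $\graph(h_j)$ is at most $C(1+|dg_j|)$, and
\begin{equation}\label{eq:hj}
\Hm^3\big(\graph(h_j)\cap\pi^{-1}(B(0,r))\big)\leq Cr^3.
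\end{equation}
For $r\leq1$ the same holds for $h_j(x)+|x|^2e$, where $e\in\R^2$ is a fixed unit vector.

We claim that $T:=\graph(h)$ satisfies $cM\leq\Hm^3(T\cap\B)<\infty$. Let $T^l$ be the part of $T$ over the cone on $K^l$. The map $(x,y)\mapsto(|x|,y)$ is $1$-Lipschitz, preserves norms, and takes $T^l$ onto the solid cone $\{(t,ty) : t\geq0,\ y\in S_0\}$. So $\Hm^3(T^l\cap\B)\geq c$ for each $l$. Further, $T^l\cap\B$ is covered by $C8^j$ sets of diameter $C2^{-j}$ for every $j$, and the rest of $T\cap\B$ has finite measure by \eqref{eq:hj} and Fatou's lemma. This proves the claim.

Now choose radii $\rho_0=1$ and $\rho_j<\rho_{j-1}/4$, and a smooth function $\zeta\colon[1,2]\to[0,1]$ equal to $0$ near $1$ and to $1$ near $2$. Set $f(0):=0$, $f:=h_j$ for $2\rho_j\leq|x|\leq\rho_{j-1}$, and
$$
f:=h_{j+1}+\zeta(|x|/\rho_j)\,(h_j-h_{j+1})\qquad\text{for }\rho_j\leq|x|\leq2\rho_j.
$$
Let $X$ be the union of the graphs of $f$ and $f+|x|^2e$ over $|x|<1$. On the last annulus $df$ is bounded independently of $\rho_j$. So we may take $\rho_j$ so small that the part of $X$ over this annulus has measure at most $\rho_{j-1}^3$. By \eqref{eq:hj}, the part of $X$ over $B(0,\rho_j)$ then has measure at most $C\rho_j^3$, and hence $\D^3(X,0)\leq C$. Since $f-h=o(|x|)$, we have $T_0X=T$. Thus $m(T_0X)\leq C/(cM)<1$ for large $M$. At all other points $X$ is smooth, and its tangent planes are graphs over $\R^3$. Yet $X$ consists of two sheets which touch only at the origin. For general $3\leq k\leq n-2$, take $X\times\R^{k-3}\subset\R^k\times\R^2\subset\R^n$. The same estimates hold, with constants depending on $k$.
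\end{example}

\begin{example}\label{ex:union}
The example in \cite{kln} of a set with continuous flat tangent cones which is not a union of $\C^1$ submanifolds has a point of multiplicity $2$. In fact multiplicity $3/2$ is enough. Let $\chi\geq0$ be a smooth function on $\R$ which is positive exactly on the intervals $(2^{-j},2^{-j}+8^{-j})$, $j\geq1$, and set
$$
X:=\{(z,w)\in\mathbf C^2 : w^2=\chi(|z|)^2z\}.
$$
Away from the origin $X$ is locally the union of the smooth graphs $w=\pm\chi(|z|)\sqrt z$. They are tangent wherever they meet, and their slopes tend to $0$ as $z\to0$. So the tangent cones of $X$ are continuously varying planes. The multiplicity is $3/2$ over the boundary circles of the annuli where $\chi(|z|)>0$, and is $1$ everywhere else. A $\C^1$ surface in $X$ through the origin would locally be a graph over the $z$-plane, and would give a continuous branch of $\sqrt z$ on a circle about $0$. So there is no such surface. Products with $\R^{k-2}$ give examples for all $2\leq k\leq n-2$.
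\end{example}

\begin{example}\label{ex:cantor}
There is a closed set $X\subset\R^3$ with continuously varying tangent planes, whose multiplicity is less than $2$ everywhere and less than $3/2$ at $\Hm^1$-almost every point, but which is not a $\C^1$ surface.

Given a closed square $S$, divide it into $N^2$ cells of side $s$. Keep the cells which do not meet $\partial S$, called the \emph{core}, and every tenth cell along each side, called the \emph{teeth}. Then shrink each kept cell about its center by the factor $1-1/N$. Starting from the unit square, repeat this operation on all resulting squares, with $N=10^{j+4}$ at stage $j\geq1$, and let $Z\subset\R^2$ be the limit set. Each stage retains at least the fraction $1-6/N$ of the area. So $Z$ fills a fraction $1-o(1)$ of each kept cell of stage $j$, as $j\to\infty$. In particular $Z$ has positive upper density at each of its points.

Call a kept cell \emph{exceptional} if it is a tooth, or is within distance $20s$ of a corner of $S$. Each $S$ has at most $N/2$ such cells. So the points which lie in exceptional cells at all large stages form an $\Hm^1$-null set. If $x\in Z$ lies in a cell which is not exceptional, then $B(x,12s)$ crosses at most one side of the core. Hence the core contains a half of this disk, while the other half contains an entire kept cell, either a tooth or a cell of the core. Consequently, at $\Hm^1$-almost every $x\in Z$ the upper density of $Z$ is at least $1/2+1/(144\,\omega_2)$.

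Let $\varphi\geq0$ be a smooth function on $\R^2$ with zero set $Z$, and $X$ be the union of $\R^2\times\{0\}$ and $\graph(\varphi)$. Since $d\varphi=0$ on $Z$, the tangent cones of $X$ are continuously varying planes. Their multiplicity is $2$ minus the upper density of $Z$ at points of $Z$, and is $1$ elsewhere. So the stated bounds hold. But $\pi|_X$ is not injective near any boundary point of $Z$, so $X$ is not a $\C^1$ surface.
\end{example}

\end{document}
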